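\documentclass[11pt, oneside]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\cone}{Cone}
\DeclareMathOperator{\fib}{Fib}
\DeclareMathOperator{\tor}{Tor}
\DeclareMathOperator{\id}{Id}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zp}{\mathbb{Z}_{(p)}}
\newcommand{\PI}{\mathbb{P}\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}

\title{Elementary Monoidality of Franke's Exotic Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
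\noindent We construct the monoidal model structure of Barnes and Roitzheim
on quasi-periodic chain complexes of comodules directly, from an explicit
set of generating acyclic cofibrations. We then show by elementary algebra
that Franke's model for the $K_{(p)}$-local stable homotopy category has
infinite cyclic Picard group.
\end{abstract}

\section*{Introduction}

At an odd prime $p$, the $K_{(p)}$-local stable homotopy category
$\Ho(L_1\mathcal{S})$ can be described algebraically. The description, due
to Franke \cite{Fra96}, is as the derived category $D^1(\cA)$ of
quasi-periodic chain complexes of $E(1)_*E(1)$-comodules. Franke worked with
an injective model structure, which is unsuitable for deriving tensor
products.

Barnes and Roitzheim replaced it by the \emph{quasi-projective model
structure}. Their main theorem \cite[Theorem 6.9]{BR11} says that, over any
flat Adams Hopf algebroid, this model structure is cofibrantly generated,
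proper and monoidal, and that in Franke's case its homotopy category is
$D^1(\cA)$. They go on to prove \cite[Theorem 7.3]{BR11} that
\[
\pic(D^1(\cA)) \cong \zz .
\]
Our aim is to give short and direct proofs of both theorems.

The original construction uses two auxiliary model structures, the relative
projective one of \cite{CH02,Hov04} and the injective one. It obtains the
acyclic cofibrations from Smith's theorem and the accessibility of the class
of quasi-isomorphisms \cite{Bek00}, and then lifts the result to
quasi-periodic complexes. The shortest route we know in the literature is
that of Cisinski and D\'eglise \cite{CD09}, followed by the theorem of
Schwede and Shipley on modules \cite{SS00}. This also gives the monoid
axiom, which \cite{BR11} does not establish. However, it needs a set of
acyclic complexes forming a ``descent structure''. For a general family of
generators this set is again extracted from Smith's theorem
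\cite[Remark 1.15]{CD09}, and a further argument shows that its members
stay acyclic under tensor products \cite[Proposition 2.8]{CD09}.

For comodules one can simply write such a set down: take all bounded below
acyclic complexes of dualisable comodules. A few lines show that every cycle
of an acyclic complex comes from one of these, and this yields the model
structure. They are contractible as complexes of modules, and this yields
the pushout product and monoid axioms. The only existence theorem for model
structures that we use is the usual recognition theorem, which packages the
small object argument.

The method has clear precedents. Our complexes are additive versions of the
hypercovers in \cite[Example 1.5]{CD09}; for the corresponding site of
dualisable comodules, which goes back to Goerss and Hopkins, see
\cite[Section 3]{Pst18}. The factorisation property we prove for them is the
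one that Smith's argument \cite[Section 1]{Bek00} arranges abstractly.
What we add is the explicit choice and the resulting short proof.

The computation of the Picard group in \cite{BR11} passes through topology.
It uses Franke's equivalence, Ganter's comparison of products \cite{Gan07}
and the theorem of Hovey and Sadofsky \cite{HS99}. Heard \cite{Hea22} has
given an independent proof, valid at height $n$ when $2p-2>n^2+n$, by
$\infty$-categorical descent and a Picard spectral sequence. Like
\cite{HS99}, we first find the homology of an invertible object and then
realise an isomorphism on homology. But for the second step we only need a
complex with three terms, built from polynomials in one Adams operation.

\subsubsection*{Organisation}
Section \ref{modules} collects the background on comodules and
quasi-periodic complexes. Section \ref{acyclic} introduces the generating
sets and contains the main observation, Lemma \ref{factor}. In Section
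\ref{quasiprojective} we deduce the theorem on the model structure. Section
\ref{Franke} describes Franke's category in terms of Adams operations, and
Section \ref{Picard} computes its Picard group.

\section{Comodules and quasi-periodic chain complexes}\label{modules}

Throughout, $(A,\Gamma)$ is a flat Adams Hopf algebroid, meaning that
$\Gamma$ is a filtered colimit of comodules that are finitely generated and
projective over $A$. It may be graded, in which case all elements are taken
to be homogeneous. We need the following basic facts from
\cite[Section 1]{Hov04}, see in particular Propositions 1.3.4, 1.4.1 and
1.4.4 there.
\begin{itemize}
\item[(C1)] Comodules form a complete, closed symmetric monoidal
Grothendieck category with unit $A$. Kernels, colimits and the product
$\wedge$ are those of the underlying $A$-modules.
\item[(C2)] A comodule is \textbf{dualisable} exactly when it is finitely
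generated and projective over $A$.
\item[(C3)] Each element of a comodule, and hence each finite set of
elements, lies in the image of a map from a dualisable comodule.
\end{itemize}

Write $C(A,\Gamma)$ for the category of unbounded chain complexes of
comodules. It is again a Grothendieck category, so all of its objects are
small \cite[Proposition A.2]{Hov01}. The complex $S^nM$ has $M$ in degree
$n$, and $D^{n+1}M$ has $M$ in degrees $n+1$ and $n$, joined by the
identity. We put $X[n]=S^nA\wedge X$.

\begin{definition}
Let $N\geq 0$ and let $T$ be a self-equivalence of the category of comodules
with a natural isomorphism $T\cong TA\wedge(-)$. A \textbf{quasi-periodic
chain complex} is a complex $X$ together with an isomorphism $TX\to X[N]$.
With the chain maps respecting these isomorphisms, they form a category
$C^{(T,N)}(A,\Gamma)$.
\end{definition}

As in \cite[Section 2]{BR11}, these are the modules over a monoid $\PI$. We
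recall why. Since $T$ is essentially surjective, the complex $V=S^{-N}TA$ is
invertible under $\wedge$, and a quasi-periodic structure on $X$ is an
isomorphism $V\wedge X\to X$. Choose an inverse $V^{-1}$ and isomorphisms
$V^{-1}\wedge V\cong A\cong V\wedge V^{-1}$ satisfying the triangle
identities. Concatenation and cancellation then give associative
isomorphisms $V^k\wedge V^l\cong V^{k+l}$, so that
\[
\PI=\bigoplus_{k\in\zz}V^k
\]
is a monoid. An action of $\PI$ on $X$ is a family of maps
$\phi_k\colon V^k\wedge X\to X$ with $\phi_0=\id$ and
$\phi_{k+l}=\phi_k\circ(V^k\wedge\phi_l)$. The cases $k=-l=\pm1$ show that
$\phi_1$ is an isomorphism. Conversely, iterating any isomorphism $\phi_1$
and its inverse gives the unique action extending it. Thus
$C^{(T,N)}(A,\Gamma)$ is the category of $\PI$-modules.

\begin{rmk}\label{sign}
The product on quasi-periodic complexes is $\wedge_{\PI}$, and its
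definition in \cite[Corollary 2.6]{BR11} takes $\PI$ to be commutative. This
holds in Franke's case, see Section \ref{Franke}. In general it is a
condition on signs, without which there is no such product to derive. For
example, $A=\Gamma=\qq$, $T=\id$ and $N=1$ give $\PI=\qq[u^{\pm1}]$ with $u$
of odd degree. The usual coequaliser then imposes
$u^2\otimes y=1\otimes u^2y=u\otimes uy=-u^2\otimes y$ and so makes
$\PI\wedge_{\PI}\PI$ zero. We will therefore mention commutativity whenever
we use the product.
\end{rmk}

\section{Acyclic complexes of dualisable comodules}\label{acyclic}

In this section we define the two generating sets and compare their lifting
properties. For a complex $B$, let
\[
i_B\colon B\longrightarrow\cone(B)=D^1A\wedge B
\]
be the inclusion into its cone. So $\cone(B)=B\oplus eB$, where $e$ has
degree one and $d(eb)=b-e\,db$.

\begin{definition}
Let $\cH$ be the collection of bounded below acyclic complexes of dualisable
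comodules. Taking one representative of each isomorphism class, we obtain
sets
\[
I=\{\,i_{S^nP}\mid P \mbox{ dualisable},\ n\in\zz\,\},\qquad
J=\{\,i_H\mid H\in\cH\,\}.
\]
\end{definition}

The elements of $I$ are the familiar maps $S^nP\to D^{n+1}P$.

\begin{lemma}\label{cells}
Let $H\in\cH$. Then $i_H$ is a countable composite of pushouts of maps in
$I$. For every complex $Z$, the map $Z\wedge i_H$ is an injective
quasi-isomorphism.
\end{lemma}

\begin{proof}
Starting from $H$, adjoin the comodules $eH_m$ in order of increasing $m$.
Each step is a pushout of $S^mH_m\to D^{m+1}H_m$ along $b\mapsto b-e\,db$.

As a complex of $A$-modules, $H$ is bounded below, exact and degreewise
projective, hence contractible. So both $Z\wedge H$ and $Z\wedge\cone(H)$
are contractible over $A$. The map between them is degreewise split
injective.
\end{proof}

\begin{lemma}\label{factor}
If $P$ is dualisable and $Y$ is acyclic, then every chain map $S^nP\to Y$
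factors through some $H\in\cH$.
\end{lemma}

\begin{proof}
We build $H$ and $H\to Y$ one degree at a time, starting with $H_n=P$ and
$H_m=0$ for $m<n$. Suppose they are defined in degrees at most $m$, that $H$
is exact in degrees below $m$, and that $Z_m=\ker(H_m\to H_{m-1})$ is
dualisable. The comodule $Z_m$ maps into the cycles of $Y$, which are
boundaries. Hence the projection
\[
Z_m\times_{Y_m}Y_{m+1}\longrightarrow Z_m
\]
is surjective. Lift a finite set of generators of $Z_m$ and apply (C3). This
gives a dualisable $H_{m+1}$ and a map to the pullback for which
$H_{m+1}\to Z_m$ is surjective. The surjection splits over $A$, so its
kernel $Z_{m+1}$ is dualisable by (C2) and the induction continues.
\end{proof}

\begin{proposition}\label{lifting}
A chain map has the right lifting property with respect to $I$ if and only
if it is a quasi-isomorphism and has the right lifting property with respect
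to $J$.
\end{proposition}

\begin{proof}
For $f\colon X\to Y$, consider the complex
\[
\fib(f)_n=X_n\oplus Y_{n+1},\qquad d(x,y)=(dx,\,fx-dy).
\]
It is acyclic exactly when $f$ is a quasi-isomorphism. A commutative square
from $i_B$ to $f$ consists of a chain map $a\colon B\to X$ and a
nullhomotopy of $fa$. That is the same as a chain map $B\to\fib(f)$. A
diagonal in the square is the same as a lift of this map along
\[
\pi\colon\fib(\id_X)\longrightarrow\fib(f),\qquad (x,x')\longmapsto(x,fx').
\]

Suppose that $f$ is a quasi-isomorphism with the lifting property for $J$.
By Lemma \ref{factor}, any map $S^nP\to\fib(f)$ factors through a map
$H\to\fib(f)$ with $H\in\cH$, and the latter lifts along $\pi$. So $f$ has
the lifting property for $I$.

Conversely, suppose that $f$ has the lifting property for $I$. By Lemma
\ref{cells} it has it for $J$. By (C3), each cycle of $\fib(f)$ is in the
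image of some map $S^nP\to\fib(f)$ with $P$ dualisable. This map lifts to
the acyclic complex $\fib(\id_X)$, so the cycle is a boundary.
\end{proof}

\section{The quasi-projective model structure}\label{quasiprojective}

It costs nothing to work with modules over an arbitrary monoid $R$ in
$C(A,\Gamma)$. Their limits and colimits are computed in $C(A,\Gamma)$. We
use the recognition theorem \cite[Theorem 2.1.19]{Hov99} in the following
form, with the notation of \cite[Section 2.1]{Hov99}.

\begin{theorem}\label{recognition}
In a complete and cocomplete category, let $\cW$ be a subcategory that is
closed under retracts and has the two-out-of-three property. Let $I'$ and
$J'$ be sets of maps with small domains such that
\[
J'\mbox{\rm-cell}\subseteq\cW\cap I'\mbox{\rm-cof}
\qquad\mbox{and}\qquad
I'\mbox{\rm-inj}=\cW\cap J'\mbox{\rm-inj}.
\]
Then there is a model structure with weak equivalences $\cW$, generating
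cofibrations $I'$ and generating acyclic cofibrations $J'$.
\end{theorem}

Filtered colimits of comodules are exact. So injections of complexes are
closed under pushouts, transfinite composites and retracts, and so are
injective quasi-isomorphisms, these being the injections with acyclic
cokernel.

\begin{proposition}\label{model}
The category of $R$-modules has a proper, cofibrantly generated model
structure whose weak equivalences are the quasi-isomorphisms. The generating
cofibrations are $R\wedge I$ and the generating acyclic cofibrations are
$R\wedge J$.
\end{proposition}

\begin{proof}
Apply Theorem \ref{recognition} to $I'=R\wedge I$ and $J'=R\wedge J$. The
domains are small, because they are free on small objects and the forgetful
functor preserves colimits. The first condition follows from Lemma
\ref{cells} with $Z=R$ and the closure properties above. By adjunction, the
second condition is Proposition \ref{lifting}.

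The maps in $R\wedge I$ are injective, hence so are all cofibrations. For
$P$ dualisable and $H=D^nP$, the map $0\to\cone(H)/H\cong D^{n+1}P$ is a
pushout of $i_H\in J$. So maps out of $P$ lift along each degree of a
fibration, and fibrations are surjective by (C3). Pushing out an injection
does not change its cokernel, and pulling back a surjection does not change
its kernel. Left and right properness now follow from the long exact
sequence in homology and the five lemma.
\end{proof}

\begin{proposition}\label{monoidal}
If $R$ is commutative, this model structure is monoidal for $\wedge_R$ and
satisfies the monoid axiom.
\end{proposition}

\begin{proof}
The unit is cofibrant, since $0\to R$ is a pushout of $R\wedge i_{S^{-1}A}$.
The pushout product axiom need only be checked on the generating sets
\cite[Corollary 4.2.5]{Hov99}. The functor $R\wedge(-)$ is strong monoidal
and preserves colimits, so we may compute the pushout products in
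$C(A,\Gamma)$.

Let $\iota$ be the inclusion $S^0A\to D^1A$, so that $i_B=\iota\wedge B$.
The map $\iota\,\square\,\iota$ includes the part of $D^1A\wedge D^1A$ in
degrees at most one. It is therefore a pushout of $i_{S^1A}$. Tensoring with
$B\wedge B'$, we see that
\[
i_B\,\square\,i_{B'}\quad\mbox{is a pushout of}\quad i_{S^1A\wedge B\wedge B'}.
\]
Take $B=S^mP$ with $P$ dualisable. If $B'=S^nP'$ with $P'$ dualisable, the
map on the right is in $I$. If $B'\in\cH$, it is in $J$. This proves the
pushout product axiom.

For any $R$-module $Z$ and $H\in\cH$, the map
$Z\wedge_R(R\wedge i_H)=Z\wedge i_H$ is an injective quasi-isomorphism by
Lemma \ref{cells}. By the closure properties, $Z\wedge_R(-)$ sends every
acyclic cofibration to an injective quasi-isomorphism. Transfinite
composites of pushouts of such maps are quasi-isomorphisms, which is the
monoid axiom.
\end{proof}

The \textbf{quasi-projective model structure} of \cite[Section 6]{BR11} has
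the quasi-isomorphisms as weak equivalences and the periodification
$\PI\wedge I$ of $I$ as generating cofibrations. These data determine a
model structure, so it is the case $R=\PI$ of Proposition \ref{model}.
Franke's $D^1(\cA)$ is the localisation at the quasi-isomorphisms of one
particular category $C^{(T,1)}(A,\Gamma)$, which we describe in the next
section. As the homotopy category depends only on the weak equivalences, we
have arrived at the main theorem.

\begin{theorem}[Barnes--Roitzheim]\label{main}
For every flat Adams Hopf algebroid and all $T$ and $N$ as in Section
\ref{modules}, the quasi-projective model structure on $C^{(T,N)}(A,\Gamma)$
exists and is cofibrantly generated and proper. When $\PI$ is commutative,
so that $\wedge_{\PI}$ is defined, it is monoidal and satisfies the monoid
axiom. In Franke's case its homotopy category is $D^1(\cA)$.
\end{theorem}

\section{Franke's exotic model}\label{Franke}

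We now fix an odd prime $p$, put $q=2p-2$ and recall Bousfield's description
of $E(1)_*E(1)$-comodules.

\begin{definition}
An object of $\cB$ is a $\zp$-module $M$ with a linear action of
$\zp^\times$, written $k\mapsto\psi^k$, subject to two conditions.
\begin{itemize}
\item[{\rm(B1)}] $M\otimes\qq$ is the direct sum over $j\in\zz$ of subspaces
on which every $\psi^k$ acts as $k^{j(p-1)}$.
\item[{\rm(B2)}] Each element lies in a finitely generated invariant
submodule $L$ such that, for every $m$, the action on $L/p^mL$ factors
through the quotient of order $p^n$ of $(\zz/p^{n+1})^\times$ for some $n$.
\end{itemize}
Morphisms are equivariant linear maps.
\end{definition}

Write $\zp(j)$ for $\zp$ with $\psi^k=k^{j(p-1)}$. Let $\cA$ be the category
of graded modules over $E(1)_*=\zp[v_1^{\pm1}]$, $|v_1|=q$, that are objects
of $\cB$ in each degree and satisfy $\psi^k(v_1x)=k^{p-1}v_1\psi^kx$. This
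is the category of $E(1)_*E(1)$-comodules \cite{Bou85,CCW07}, and the Hopf
algebroid is flat Adams \cite[Theorem 1.4.9]{Hov04}. The product is the
tensor product over $E(1)_*$ with the diagonal action.

Franke's category is $C^1(\cA)=C^{(T,1)}(E(1)_*,E(1)_*E(1))$, where $T$
raises internal degree by one. (The twist is written $T^{p-1}$ in
\cite[Section 4]{BR11}. It has to be read as this shift in order to give
Franke's category and the identification with complexes of period $2p-2$ in
$\cB$.) Its monoid is
\[
R=\PI=E(1)_*[u^{\pm1}],
\]
where $u$ is an invariant cycle of internal degree $1$ and chain degree
$-1$. Interchanging two copies of $u$ introduces one Koszul sign for each
grading. These cancel, so $R$ is commutative. By Theorem \ref{main},
$D^1(\cA)$ is symmetric monoidal with unit $R$.

We can dispose of the internal grading. The part of $R$ in internal degree
zero is
\[
R^0=\zp[b^{\pm1}],\qquad b=v_1u^{-q},
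\]
where $b$ has chain degree $q$ and $\psi^kb=k^{p-1}b$. Every $R$-module $X$
is the sum of the copies $u^mX^0$, $m\in\zz$, of its part $X^0$ in internal
degree zero. So $X\mapsto X^0$ and $R\otimes_{R^0}(-)$ are inverse monoidal
equivalences between $C^1(\cA)$ and the category of $R^0$-modules in chain
complexes over $\cB$. Both preserve quasi-isomorphisms, and from now on we
work with $R^0$-modules.

Choose an integer $r>1$ that generates $(\zz/p^2)^\times$, and hence every
$(\zz/p^n)^\times$. Put $\psi=\psi^r$, $\lambda=r^{p-1}$ and
$\Lambda=\zp[\psi]$. Call $f\in\Lambda$ \textbf{admissible} if it is a
product of factors $\psi-\lambda^j$ with distinct $j\in\zz$. Finitely many
admissible polynomials always have an admissible common multiple divisible
by $\psi-1$. The next lemma is well known, compare \cite{Bou85} and
\cite[Sections 2 and 4]{CCW07}. We include the short proof.

\begin{lemma}\label{operations}
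\begin{itemize}
\item[{\rm(a)}] Every element of an object of $\cB$ is annihilated by an
admissible polynomial.
\item[{\rm(b)}] If $f$ is admissible, the $\Lambda$-module $\Lambda/(f)$
underlies an object of $\cB$.
\item[{\rm(c)}] Every $\Lambda$-linear map between objects of $\cB$ is a
morphism in $\cB$.
\end{itemize}
\end{lemma}

\begin{proof}
For $L$ as in (B2), $\psi$ has $p$-power order on $L/p^mL$ and each $\psi^k$
acts there as a power of $\psi$.

(a) Let $x\in L$. By (B1), some admissible polynomial sends $x$ into the
torsion submodule of $L$. This embeds in $L/p^mL$ for large $m$, so the
ideal $(p,\psi-1)$ acts nilpotently on it. Every $\psi-\lambda^j$ lies in
that ideal. Multiplying by enough new factors therefore kills $x$.

(b) Evaluation at the roots $\lambda^j$ of $f$ identifies $\Lambda/(f)$ with
a $\Lambda$-submodule $M$ of finite index in $L=\bigoplus_j\zp(j)$, say
$p^sL\subseteq M$. Each $\psi^k$ acts on $L/p^sL$ as a power of $\psi$, so
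it preserves $M$. Conditions (B1) and (B2) hold as
$M\otimes\qq=L\otimes\qq$ and $M/p^mM$ is a subquotient of $L/p^{m+s}L$.

(c) Let $\phi$ be such a map. Choose $L\ni x$ and $L'\supseteq\phi(L)$ as in
(B2). Modulo $p^m$, the operation $\psi^k$ acts on $L$ and $L'$ as the same
power of $\psi$. So $\phi\psi^kx-\psi^k\phi x$ lies in $\bigcap_mp^mL'=0$.
\end{proof}

\section{Picard groups}\label{Picard}

The \textbf{Picard group} $\pic(D^1(\cA))$ consists of the isomorphism
classes of objects that are invertible under the derived product. We compute
it in two steps: the first finds the homology of an invertible object, and
the second shows that this determines the object.

\begin{lemma}\label{rankone}
If $X$ is invertible, there is a unique integer $n$ with $H_nX\cong\zp(0)$,
and $H_*X$ is free over $R^0$ on a generator of $H_nX$.
\end{lemma}

\begin{proof}
We may take $X$ and its inverse $Y$ to be cofibrant. Being retracts of cell
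complexes, they are degreewise free over $\zp$. A graded $R^0$-module
amounts to $q$ modules over $\zp$. So $X$, $Y$ and all their graded
submodules are free over $R^0$, and the usual proof of the K\"unneth theorem
over a principal ideal domain applies. It gives a split exact sequence
\[
0\to H_*X\otimes_{R^0}H_*Y\to H_*(X\otimes_{R^0}Y)\to
\tor_1^{R^0}(H_*X,H_*Y)[1]\to0 .
\]
The middle term is $R^0$, which has no $p$-torsion, so the last term
vanishes. Setting $b=1$, we find that $H_0X\oplus\dots\oplus H_{q-1}X$ is an
invertible $\zp$-module, hence free of rank one. So just one summand $H_iX$
is non-zero, and by (B1) it is some $\zp(j)$. Multiplying by $b^t$ gives
$H_{i+tq}X\cong\zp(j+t)$. Thus $n=i-jq$.
\end{proof}

The complex $B$ in the following proof is a finite counterpart of
Bousfield's four-term exact sequence \cite[(7.4)]{Bou85}.

\begin{proposition}\label{threeterm}
Let $X$ be a chain complex over $\cB$ with $H_0X\cong\zp(0)$ and $H_1X=0$.
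Then there are a complex $B$ over $\cB$ with homology concentrated in degree
zero and a chain map $B\to X$ that is an isomorphism on $H_0$.
\end{proposition}

\begin{proof}
Let $z\in X_0$ be a cycle generating $H_0X$. Then $(\psi-1)z=dy$ for some
$y\in X_1$. Choose an admissible polynomial $(\psi-1)g_0$ that kills both
$y$ and $z$. Then $g_0y$ is a cycle fixed by $\psi$, and $g_0y=dx$ for some
$x\in X_2$.

Next choose an admissible polynomial $(\psi-1)h$ that kills $x$. Then $hx$
is fixed by $\psi$, and $d(hx)=h(1)g_0y$ with $h(1)\neq0$. If $j$ is a large
power of $p$, then $\lambda^j$ is not a root of $(\psi-1)g_0$ and
$1-\lambda^j=c\,h(1)$ for some $c\in\zp$. Put
\[
g=(\psi-\lambda^j)g_0,\qquad f=(\psi-1)g,\qquad w=c\,hx .
\]
Then $f$ is admissible, $fy=0$, $fz=0$, $(\psi-1)w=0$ and
$dw=(1-\lambda^j)g_0y=gy$.

Let $B$ be the complex
\[
\Lambda/(\psi-1)\xrightarrow{\ g\ }\Lambda/(f)
\xrightarrow{\ \psi-1\ }\Lambda/(f)
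\]
in degrees $2$, $1$ and $0$. Since $\Lambda$ is a domain, its only homology
is $H_0B=\Lambda/(\psi-1)$. Sending the three generators to $w$, $y$ and $z$
defines a chain map $B\to X$ that is an isomorphism on $H_0$. By Lemma
\ref{operations}, all of this takes place in $\cB$.
\end{proof}

\begin{theorem}[Barnes--Roitzheim]
For every odd prime $p$, the map $n\mapsto\PI[n]$ is an isomorphism
$\zz\cong\pic(D^1(\cA))$.
\end{theorem}

\begin{proof}
The modules $R^0[n]$ are cofibrant and
$R^0[m]\otimes_{R^0}R^0[n]\cong R^0[m+n]$, so the map is a homomorphism. It
is injective by the uniqueness in Lemma \ref{rankone}.

Let $X$ be invertible. After a shift, Lemma \ref{rankone} says that $H_*X$
is free over $R^0$ on a generator of $H_0X\cong\zp(0)$. In particular
$H_1X=0$. The complex $B$ of Proposition \ref{threeterm} maps to $X$, and it
maps to $S^0H_0B=S^0\zp(0)$ by a quasi-isomorphism. Extending scalars gives
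maps of $R^0$-modules
\[
R^0\longleftarrow R^0\otimes_{\zp}B\longrightarrow X .
\]
As $R^0$ is free over $\zp$, the middle term has homology
$R^0\otimes_{\zp}H_0B$. Both maps take its generator to a generator, so both
are quasi-isomorphisms.
\end{proof}

The arguments of this section are special to height one, where the
coefficients form a graded principal ideal domain and a single Adams
operation suffices. For the Picard groups at greater heights we refer to
\cite{Hea22}. Theorem \ref{main} has no such restriction.

\end{document}
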